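\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\Conj}{{\rm Conj}}
\newcommand{\Sym}{{\rm SymConj}}
\newcommand{\Ult}{{\rm UltConj}}
\newcommand{\Inj}{{\rm Inj}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medbreak}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newtheorem{problem}[theo]{Open Problem}

\begin{document}

\title{One-Sided Conjugate Points and the Long Homotopy Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shankar and Sormani extended Klingenberg's long homotopy lemma to geodesic spaces by means of ultimate conjugate points. We prove the lemma in every locally compact geodesic space, with no condition on short geodesics, using only Rinow's one-sided conjugate points. We show that the one-sided, symmetric and ultimate conjugate radii of such a space coincide, and we obtain Klingenberg's formula for the injectivity radius of every compact geodesic space.

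We then show that local compactness cannot be removed. There is a complete geodesic space with positive injectivity radius and no ultimate conjugate points in which a closed geodesic contracts through curves of bounded length.
\end{abstract}

\section*{Introduction}

On a Riemannian manifold, the absence of conjugate points along a geodesic has two consequences. When the endpoints are moved slightly, a nearby geodesic joining them exists, and it is unique. Klingenberg \cite{Kl} used both facts to lift homotopies through the exponential map. The result is the long homotopy lemma: a closed geodesic cannot be contracted through curves shorter than twice the conjugate radius (see also Abresch--Meyer \cite{AM}).
\smallskip

In a geodesic space existence and uniqueness are separate matters. The one-sided conjugate points of Rinow \cite{Ri} record only the failure of uniqueness among geodesics with a fixed initial point. Shankar and Sormani \cite{SS} found this notion insufficient for Klingenberg's argument. They introduced symmetric conjugate points, where both ends move, and unreachable conjugate points, where existence fails, and they called a conjugate point of either kind ultimate. Their long homotopy lemma \cite[Theorem 6.2]{SS} is formulated with the ultimate conjugate radius. Its statement asks for local uniqueness of minimizing geodesics. The lemmas used in its proof assume that the space is locally compact and locally uniformly minimizing. We show that local compactness is the only one of these hypotheses which is needed, that it is indeed needed, and that one-sided conjugate points are enough.
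\smallskip

Other work in this direction makes stronger assumptions. Rinow deduced existence from uniqueness on topological manifolds whose geodesics extend and do not branch (see the appendix of \cite{SS}). Alexander and Bishop \cite{AB} used the endpoint map on the space of geodesics in place of the exponential map, as we do. They proved that it is a local homeomorphism under convexity or curvature hypotheses, and derived Cartan--Hadamard theorems from that property. For short homotopies in locally ${\rm CAT}(1)$ spaces see Bowditch \cite{Bo} and \cite{AKP}. Burago and Ivanov \cite[Theorem 3.1]{BI} proved that geodesics are unique in their homotopy classes in a proper space with locally unique geodesics, provided every geodesic is a strict local minimum of length. M\"ader-Baumdicker and Seidel \cite{MS} revisited the injectivity radius estimate of \cite{SS}, and the definitions of \cite{SS} were carried over to Lorentzian length spaces in \cite{GKOSS}.
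\smallskip

Section~\ref{sectdef} contains the definitions. In Section~\ref{sectfan} we show that in a locally compact space uniqueness implies existence: below the one-sided conjugate radius, the endpoint map is a local homeomorphism through which short paths lift (Theorem~\ref{fanthm}). The proof is an induction on length, in which minimization of energy replaces the Inverse Function Theorem.
\smallskip

In Section~\ref{sectequal} we let both endpoints move and prove Theorem~\ref{radii}: {\em in a locally compact geodesic space the one-sided, symmetric and ultimate conjugate radii are equal, and if they are positive the space is locally uniformly minimizing}. The three notions do differ along individual geodesics (Examples~\ref{cone} and~\ref{hemi}).
\smallskip

Section~\ref{sectlong} contains the long homotopy lemma (Theorem~\ref{long}): {\em in any locally compact geodesic space, every null homotopy of a nontrivial closed geodesic contains a curve of length at least twice the one-sided conjugate radius}. By Theorem~\ref{radii} this number turns out to equal the one in \cite{SS}, so the gain lies in the hypotheses. The theorem applies also to geodesic loops and bigons, and it has a sharper form involving only the conjugate radii along the track of the base point.
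\smallskip

In Section~\ref{sectinj} we deduce Theorem~\ref{inj}: {\em the injectivity radius of any compact geodesic space is the smaller of its one-sided conjugate radius and half the infimum of the lengths of its closed geodesics}.
\smallskip

The last two sections deal with spaces which are not locally compact. In Section~\ref{sectshort} we build a complete length space in which two points are joined by a geodesic exactly when they are less than $\pi$ apart. In Section~\ref{sectfail} we insert copies of it into a surface, as walls which no geodesic can cross. This gives Theorem~\ref{counter}: {\em without local compactness the long homotopy lemma is false, even for the ultimate conjugate radius and even when the injectivity radius is positive}. In particular local compactness has to be read into the statement of \cite[Theorem 6.2]{SS}.

\section{Geodesics and Conjugate Radii}\label{sectdef}

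In this section we fix notation, mostly following \cite{SS}. Paths are continuous and are defined on $[0,1]$. We write $L(\alpha)$ for length, $\bar\alpha$ for the reversed path, $\alpha*\beta$ for concatenation, and $d_\infty$ for the uniform distance between paths. The initial parts of $\alpha$ are the paths $\alpha^t(s)=\alpha(ts)$.

A {\em geodesic} is a path of constant speed which is minimizing on a neighborhood of each parameter, including $0$ and $1$. Constant paths count as geodesics. A {\em closed geodesic} is a nonconstant map of a circle with the same local property. A {\em geodesic space} is a complete metric space in which any two points are joined by a minimizing geodesic. If it is locally compact, its closed balls are compact \cite[I.3.7]{BH}.

Let $\Gamma$ be the set of geodesics of a length space $X$, with the metric
\[
d_\Gamma(\sigma,\tau)=d_\infty(\sigma,\tau)+|L(\sigma)-L(\tau)|,
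\]
and let $\Gamma_p$ consist of those starting at $p$. Put $e(\gamma)=\gamma(1)$ and $E(\gamma)=(\gamma(0),\gamma(1))$.

\begin{defn}
A geodesic $\gamma$ from $p$ to $q$ is
\begin{itemize}
\item {\em one-sided conjugate} if $e$ is injective on no neighborhood of $\gamma$ in $\Gamma_p$;
\item {\em symmetric conjugate} if $E$ is injective on no neighborhood of $\gamma$ in $\Gamma$;
\item {\em reachable} if, whenever $p_i\to p$ and $q_i\to q$, there are geodesics from $p_i$ to $q_i$, for large $i$, which converge to $\gamma$ in $\Gamma$;
\item {\em ultimate conjugate} if it is symmetric conjugate or is not reachable.
\end{itemize}
We write $\Conj(p)$ for the infimum of the lengths of the one-sided conjugate geodesics starting at $p$, with $\inf\emptyset=\infty$, and $\Conj(X)=\inf_p\Conj(p)$. The radii $\Sym(X)$ and $\Ult(X)$ are defined in the same way.
\end{defn}

These are the notions of \cite{SS}, except that we attach the adjective to the geodesic instead of its endpoints. Clearly
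\begin{equation}\label{trivial}
\Ult(X)\le\Sym(X)\le\Conj(X).
\end{equation}

\begin{defn}
The space $X$ is {\em locally uniformly minimizing} if each point has a neighborhood $U$ and a number $\epsilon>0$ such that all geodesics in $U$ of length at most $\epsilon$ are minimizing. The {\em injectivity radius} $\Inj(X)$ is the infimum of $\max\{L(\sigma),L(\tau)\}$ over pairs of distinct geodesics with $E(\sigma)=E(\tau)$.
\end{defn}

In a geodesic space, a geodesic shorter than $\Inj(X)$ is the unique minimizing geodesic between its ends.

The next two examples answer Open Problems 2.5 and 4.5 of \cite{SS}.

\begin{ex}\label{cone}
Let $p$ be the apex of a flat cone of total angle less than $2\pi$. Geodesics from $p$ are radial, so none is one-sided conjugate. If $q\ne p$ and $p_i\to p$ along the ray opposite to $q$, there are two minimizing geodesics from $p_i$ to $q$. Both converge to the geodesic from $p$ to $q$, which is therefore symmetric conjugate.
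\end{ex}

\begin{ex}\label{hemi}
In the closed unit hemisphere, every geodesic longer than $\pi$ runs along the boundary. So a boundary arc of length $3\pi/2$ is not reachable, and it is not symmetric conjugate either.
\end{ex}

We will use three standard tools. First, if $\alpha$ has constant speed and $\alpha'$ is the constant speed parametrization of $a*\alpha*b$, then
\begin{equation}\label{reparam}
d_\infty(\alpha,\alpha')\le L(a)+L(b).
\end{equation}

Second, the {\em energy} $\En(\alpha)$ is the supremum over partitions of $\sum d(\alpha(t_{i-1}),\alpha(t_i))^2/(t_i-t_{i-1})$. It is additive over subintervals and lower semicontinuous under uniform convergence. A path of finite energy satisfies
\[
L(\alpha|_{[s,t]})^2\le (t-s)\,\En(\alpha|_{[s,t]}),
\]
with equality exactly when its speed on $[s,t]$ is constant. Thus paths of bounded energy are equicontinuous.

Third, lifts of paths through a local homeomorphism of metric spaces have the following properties.
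\begin{itemize}
\item[(L1)] Two lifts of a path which agree at one time are equal.
\item[(L2)] Suppose $\alpha$ has a lift $\tilde\alpha$, that $\alpha_i\to\alpha$ uniformly, and that $z_i\to\tilde\alpha(0)$ with $z_i$ over $\alpha_i(0)$. Then for large $i$ the path $\alpha_i$ has a lift starting at $z_i$, and these lifts converge uniformly to $\tilde\alpha$.
\end{itemize}
For (L2) one covers $\tilde\alpha$ by finitely many open sets on which the map is invertible.

\section{Fans from One-Sided Uniqueness}\label{sectfan}

In this section we show that local injectivity of the endpoint map forces it to be a local homeomorphism.

\begin{defn}
A locally compact geodesic space is {\em admissible} if $\Conj(x)>0$ for every point $x$, or if it is locally uniformly minimizing.
\end{defn}

In particular every locally compact geodesic space with $\Conj(X)>0$ is admissible. Throughout this section $X$ is admissible and $p\in X$ is fixed. Put
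\[
B_r=\{\gamma\in\Gamma_p: L(\gamma)<r\},\qquad K_r=\{\gamma\in\Gamma_p: L(\gamma)\le r\}.
\]

\begin{defn}
A geodesic $\gamma\in\Gamma_p$ is {\em regular} if it has an open neighborhood $W\subset\Gamma_p$ which $e$ maps homeomorphically onto an open subset of $X$, and
\begin{equation}\label{lip}
|L(\sigma)-L(\tau)|\le d(e(\sigma),e(\tau))\qquad\text{for }\sigma,\tau\in W.
\end{equation}
It is {\em stable} if for some $\epsilon>0$ it is the only path $\alpha$ from $p$ to $e(\gamma)$ with $d_\infty(\alpha,\gamma)\le\epsilon$ and $\En(\alpha)\le\En(\gamma)$.
\end{defn}

Stability is the energy version of the condition assumed by Burago and Ivanov \cite{BI}. Note that the regular geodesics form an open, locally compact subset of $\Gamma_p$.

\begin{theo}\label{fanthm}
Every geodesic from $p$ of length less than $\Conj(p)$ is regular, and $K_s$ is compact for every $s<\Conj(p)$.
\end{theo}

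The following lemma is our source of nearby geodesics.

\begin{lemma}\label{stablereg}
A stable geodesic $\gamma\in\Gamma_p$ which is not one-sided conjugate is regular.
\end{lemma}

\Pf
Let $q=e(\gamma)$, let $\epsilon$ be as in the definition of stability, and let $W_0\subset\Gamma_p$ be an open neighborhood of $\gamma$ on which $e$ is injective. For $d(y,q)<\epsilon$, let $M_y$ be the set of minimizers of $\En$ among paths $\alpha$ from $p$ to $y$ with $d_\infty(\alpha,\gamma)\le\epsilon$. By (\ref{reparam}), $\gamma$ followed by a minimizing geodesic to $y$ gives a competitor of energy $(L(\gamma)+d(q,y))^2$. So $M_y$ is nonempty by the Arzel\`a--Ascoli theorem.

Suppose $y_i\to q$ and $\alpha_i\in M_{y_i}$. By stability every uniform limit of a subsequence is $\gamma$, so $\alpha_i\to\gamma$ uniformly. The lengths converge too, because length is lower semicontinuous and $L(\alpha_i)\le L(\gamma)+d(q,y_i)$. Moreover a minimizer within $\epsilon/2$ of $\gamma$ is a geodesic, since any short piece of it may be replaced by a minimizing geodesic without violating the constraint.

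Hence there is an open ball $U$ about $q$, of radius less than $\epsilon/4$, such that for $y\in U$ all members of $M_y$ lie in $W_0$ and within $\epsilon/2$ of $\gamma$. By injectivity $M_y$ has a single member $\gamma_y$, and
\[
W=W_0\cap e^{-1}(U)=\{\gamma_y:y\in U\}.
\]
For $y,y'\in U$, the path $\gamma_y$ followed by a minimizing geodesic to $y'$ is a competitor for $\gamma_{y'}$. This gives (\ref{lip}). Finally, if $y_i\to y$ in $U$, then $L(\gamma_{y_i})\to L(\gamma_y)$, so every uniform limit of a subsequence of $\gamma_{y_i}$ lies in $M_y$. Thus $y\mapsto\gamma_y$ is continuous.
\epf

We prove Theorem~\ref{fanthm} by increasing $r$ in the statement
\begin{equation}\tag{$*_r$}
\text{all members of $B_r$ are regular, and $K_s$ is compact for all $s<r$.}
\end{equation}
When $(*_r)$ holds, $e:B_r\to X$ is a local homeomorphism, and lifts refer to this map. As in \cite{SS}, the {\em fan} of a path starting at $p$ is its lift starting at the constant geodesic. Since
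\begin{equation}\label{initial}
d_\Gamma(\gamma^s,\gamma^t)\le 2|s-t|L(\gamma)
\end{equation}
for any geodesic, the fan of $\gamma\in B_r$ is $t\mapsto\gamma^t$.

\begin{lemma}\label{lift}
Assume $(*_r)$.
\begin{itemize}
\item[(a)] Every lift $\tilde\alpha$ of a path $\alpha$ satisfies $|L(\tilde\alpha(t))-L(\tilde\alpha(s))|\le L(\alpha|_{[s,t]})$.
\item[(b)] If $\sigma\in B_r$, $\alpha(0)=e(\sigma)$ and $L(\sigma)+L(\alpha)<r$, then $\alpha$ has a lift starting at $\sigma$.
\item[(c)] If $\alpha$ starts at $p$, has constant speed less than $r$, and its fan satisfies $L(\tilde\alpha(1))=L(\alpha)$, then $\tilde\alpha(1)=\alpha$.
\end{itemize}
\end{lemma}

\Pf
Part (a) follows from (\ref{lip}) by subdividing. In (b), a lift defined on $[0,t)$ stays in a compact set $K_s$ by (a). So it accumulates at a point over $\alpha(t)$, and the local inverse of $e$ at that point extends it.

In (c), part (a) forces $L(\tilde\alpha(t))=tL(\alpha)$ for all $t$. Then (\ref{lip}) gives $d(\alpha(s),\alpha(t))\ge|s-t|L(\alpha)$ for $s,t$ near any given parameter. So $\alpha$ is a geodesic, and its fan ends at $\alpha$.
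\epf

A limit of geodesics need not be a geodesic in general. The next lemma excludes this, and it is the only place where admissibility is used.

\begin{lemma}\label{compact}
If $0<r<\infty$ and $(*_r)$ holds, then $K_r$ is compact.
\end{lemma}

\Pf
It suffices to consider $\gamma_i\in K_r$ with $L(\gamma_i)\to r$, converging uniformly to a path $\gamma$. For $t<1$ the geodesics $\gamma_i^t$ lie in the compact set $K_{tr}$, so $\gamma^t$ is a geodesic of length $tr$. Thus $\gamma$ has constant speed $r$. We must show that it is minimizing on some interval $[t,1]$. If $X$ is locally uniformly minimizing, then for large $i$ the $\gamma_i$ are minimizing on a common such interval, and we are done.

Otherwise let $x=\gamma(1)$, and suppose that $d(\gamma(t),x)<(1-t)r$ for all $t<1$. Since $\Conj(x)>0$, each point near $x$ is joined to $x$ by only one minimizing geodesic. By Arzel\`a--Ascoli this geodesic depends continuously on the point. So for $t$ in some interval $[t_0,1)$ we have a continuous family of minimizing geodesics $\beta_t$ from $\gamma(t)$ to $x$.

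As $tr+L(\beta_t)<r$, the path $\beta_t$ has a lift starting at $\gamma^t$. Its end depends continuously on $t$ by (L2), and lies in the discrete set $B_r\cap e^{-1}(x)$. It is therefore a geodesic $\sigma\in B_r$ independent of $t$. Lemma~\ref{lift}(a) gives
\[
tr=L(\gamma^t)\le L(\sigma)+L(\beta_t).
\]
Letting $t\to1$ we obtain $r\le L(\sigma)$, a contradiction.
\epf

\begin{lemma}\label{stable}
If $0<r<\Conj(p)$ and $(*_r)$ holds, then every $\gamma\in\Gamma_p$ of length $r$ is stable.
\end{lemma}

\Pf
The map $e$ is locally injective on the compact set $K_r$. So there is $\eta>0$ such that $e(\sigma)\ne e(\tau)$ whenever $\sigma,\tau\in K_r$ and $0<d_\Gamma(\sigma,\tau)\le\eta$. By compactness again there is $\epsilon>0$ such that
\begin{equation}\label{gap}
\sigma,\tau\in K_r,\quad d_\Gamma(\sigma,\tau)=\eta\quad\Longrightarrow\quad d(e(\sigma),e(\tau))>\epsilon.
\end{equation}

Let $\alpha$ run from $p$ to $e(\gamma)$, with $d_\infty(\alpha,\gamma)\le\epsilon$ and $\En(\alpha)\le r^2$. Then $L(\alpha^t)\le r\sqrt t$, so the fan $\tilde\alpha$ is defined on $[0,1)$. The function $d_\Gamma(\tilde\alpha(t),\gamma^t)$ starts at $0$, and by (\ref{gap}) it never equals $\eta$. Hence any accumulation point of $\tilde\alpha(t)$ in $K_r$ as $t\to1$ is within $\eta$ of $\gamma$. It also has the same endpoint as $\gamma$, so it is $\gamma$. Thus $\tilde\alpha(t)\to\gamma$.

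By Lemma~\ref{lift}(a) we now have $L(\alpha)\ge r$, so $\alpha$ has constant speed $r$. The function $tr-L(\tilde\alpha(t))$ is nondecreasing, vanishes at $0$, and tends to $0$ as $t\to1$. So it vanishes identically, and $\tilde\alpha(t)=\alpha^t$ by Lemma~\ref{lift}(c). Letting $t\to1$ gives $\alpha=\gamma$.
\epf

\noindent{\bf Proof of Theorem~\ref{fanthm}:}
The statement $(*_0)$ is vacuous. Let $r$ be the supremum of the numbers $r'\le\Conj(p)$ for which $(*_{r'})$ holds. Then $(*_r)$ holds. Suppose $r<\Conj(p)$.

The set $K_r$ is compact and its members of length $r$ are stable. This is trivial if $r=0$, and otherwise follows from Lemmas~\ref{compact} and~\ref{stable}. By Lemma~\ref{stablereg} all members of $K_r$ are regular. Hence for some $\delta>0$ the $3\delta$-neighborhood of $K_r$ in $\Gamma_p$ lies in a compact set of regular geodesics. By (\ref{initial}) this neighborhood contains the closed set $K_{r+\delta}$. So $(*_{r+\delta})$ holds, contrary to the choice of $r$.
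\epf

\section{Equality of the Conjugate Radii}\label{sectequal}

We now allow the initial point to move. The idea is to compare the fans based at two nearby points.

\begin{prop}\label{twoends}
Let $X$ be admissible, let $A\subset X$, and suppose $0<R\le\Conj(p)$ for all $p\in A$. Let $\Gamma_A^R$ be the set of geodesics which start in $A$ and have length less than $R$. Then $E:\Gamma_A^R\to A\times X$ is a local homeomorphism.
\end{prop}

\Pf
Call a path {\em short} if it starts in $A$ and has length less than $R$. By Theorem~\ref{fanthm} and Lemma~\ref{lift}, a short path $\alpha$ has a fan $\tilde\alpha$. Put $g(\alpha)=\tilde\alpha(1)$. This is a geodesic with the same ends as $\alpha$, and it does not depend on the parametrization of $\alpha$. We have $L(g(\alpha))\le L(\alpha)$, and $g$ fixes short geodesics.

By (L2), $g$ is locally constant, for the uniform distance, on the short paths with given ends. So it is invariant under homotopies through short paths with fixed ends. In particular we may cancel a piece $a*\bar a$ from a short path. Also
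\begin{equation}\label{subst}
g(a*\alpha*b)=g(a*g(\alpha)*b)\qquad\text{if $\alpha$ and $a*\alpha*b$ are short.}
\end{equation}
Indeed, replacing $\alpha|_{[0,s]}$ by $\tilde\alpha(s)$ deforms $\alpha$ into $g(\alpha)$ through paths of length at most $L(\alpha)$.

Fix $\gamma\in\Gamma_A^R$ from $p$ to $q$. For $(p',q')\in A\times X$ near $(p,q)$, choose minimizing geodesics $a$ from $p$ to $p'$ and $b$ from $q$ to $q'$, and put
\[
F(p',q')=g(\bar a*\gamma*b).
\]

Suppose $\sigma\in\Gamma_A^R$ runs from $p'$ to $q'$ and is sufficiently close to $\gamma$. By (\ref{reparam}) and local constancy, $g(a*\sigma*\bar b)=\gamma$. Therefore (\ref{subst}) gives
\[
F(p',q')=g(\bar a*a*\sigma*\bar b*b)=g(\sigma)=\sigma.
\]
So $E$ is injective near $\gamma$.

Now let $(p_i,q_i)\to(p,q)$ in $A\times X$, with corresponding paths $a_i,b_i$. Put $\sigma_i=F(p_i,q_i)$, and let $\alpha_i$ be the constant speed parametrization of $a_i*\sigma_i*\bar b_i$. For large $i$, (\ref{subst}) and cancellation give $g(\alpha_i)=\gamma$. Hence
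\[
L(\gamma)\le L(\alpha_i)\le L(\gamma)+2L(a_i)+2L(b_i).
\]
Any uniform limit $\alpha$ of a subsequence is $L(\gamma)$-Lipschitz and satisfies $g(\alpha)=\gamma$. So it has constant speed $L(\gamma)$, and $\alpha=\gamma$ by Lemma~\ref{lift}(c). With (\ref{reparam}) this shows that $\sigma_i\to\gamma$ in $\Gamma$. Thus the continuous, locally injective map $E$ is also open.
\epf

\begin{theo}\label{radii}
Every locally compact geodesic space satisfies
\[
\Conj(X)=\Sym(X)=\Ult(X).
\]
If this number is positive, then $X$ is locally uniformly minimizing.
\end{theo}

\Pf
By (\ref{trivial}) we may assume $R=\Conj(X)>0$. Proposition~\ref{twoends} with $A=X$ shows that no geodesic shorter than $R$ is ultimate conjugate. In particular $E$ is injective near the constant geodesic at any point $p$. So a sufficiently short geodesic near $p$ coincides with a minimizing geodesic between its ends.
\epf

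\section{The Long Homotopy Lemma}\label{sectlong}

A {\em geodesic bigon} is a loop $\gamma_0*\bar\gamma_1$, where $\gamma_0$ and $\gamma_1$ are distinct geodesics with the same ends. A closed geodesic, or any nonconstant geodesic loop, is the bigon formed by its two halves. A {\em null homotopy} of a loop $c$ is a continuous family of loops $c_t$, $t\in[0,1]$, with $c_0=c$ and $c_1$ constant. The base point $c_t(0)$ is free to move.

\begin{theo}[Long Homotopy Lemma]\label{long}
Let $X$ be a locally compact geodesic space, and let $c_t$ be a null homotopy of a geodesic bigon. Then for some $t$,
\[
L(c_t)\ge 2\,\Conj(X).
\]
If $X$ is admissible, the same holds with $\Conj(X)$ replaced by $\inf_{t}\Conj(c_t(0))$.
\end{theo}

The factor $2$ is optimal, as the equator of a round sphere shows. We do not assume that $L(c_t)$ is continuous in $t$.
\medskip

\Pf
The first assertion is trivial if $\Conj(X)=0$, and otherwise follows from the second. So let $X$ be admissible, and put $A=\{c_t(0):t\in[0,1]\}$ and $R=\inf_{p\in A}\Conj(p)$. Suppose $L(c_t)<2R$ for all $t$.

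We follow Klingenberg's lifting argument, with two fans as in \cite{SS}. Say that $c_t$ {\em closes} if the path $s\mapsto(c_t(0),c_t(s))$ has a lift to $\Gamma_A^R$ which begins and ends at the constant geodesic.

Fix $t_0$, and choose $s_0$ dividing $c_{t_0}$ into two arcs of length less than $R$. Their fans give a lift over $[0,s_0]$ beginning at the constant geodesic, and a lift over $[s_0,1]$ ending at it. By Proposition~\ref{twoends} and (L2), these two lifts exist for all $t$ near $t_0$, and their values $\sigma_t,\tau_t$ at $s_0$ are continuous in $t$. By (L1), $c_t$ closes if and only if $\sigma_t=\tau_t$. Since $E(\sigma_t)=E(\tau_t)$ and $E$ is locally injective, this holds either for all $t$ near $t_0$ or for none.

The constant loop closes, and therefore so does $c_0=\gamma_0*\bar\gamma_1$. Its lift agrees along $\gamma_0$ with $s\mapsto\gamma_0^s$ as long as $L(\gamma_0^s)<R$. The maximum of $L$ along the lift is less than $R$. So $L(\gamma_0)<R$, and the value of the lift at the middle of $c_0$ is $\gamma_0$. Starting from the other end shows that this value is $\gamma_1$. This contradicts $\gamma_0\ne\gamma_1$.
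\epf

\begin{problem}
Does the second assertion of Theorem~\ref{long} hold in locally compact geodesic spaces which are not admissible?
\end{problem}

\section{Klingenberg's Injectivity Radius Formula}\label{sectinj}

In this section we apply Theorem~\ref{long} to compact spaces. Let $\ell(X)$ be the infimum of the lengths of the closed geodesics of $X$. Under an upper curvature bound, the circle in the next theorem is familiar from the work of Gromov and Charney--Davis; see \cite[II.4.16]{BH} and \cite{Bo}.

\begin{theo}\label{inj}
Every compact geodesic space satisfies
\[
\Inj(X)=\min\{\Conj(X),\ \ell(X)/2\}.
\]
If $\Inj(X)<\Conj(X)$, then $X$ contains an isometrically embedded circle of length $2\,\Inj(X)>0$.
\end{theo}

\Pf
The inequality $\le$ follows from the definitions, so it suffices to prove the second statement. Suppose $\rho=\Inj(X)<\Conj(X)$. By Theorem~\ref{radii}, $X$ is locally uniformly minimizing. Hence geodesics of bounded length have subsequences converging in $\Gamma$ \cite[Theorem 1.13]{SS}.

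Take distinct geodesics $\sigma_i,\tau_i$ with common ends and $\max\{L(\sigma_i),L(\tau_i)\}\to\rho$, converging to $\sigma$ and $\tau$. Since $\rho<\Sym(X)$ we have $\sigma\ne\tau$, and in particular $\rho>0$. By Theorem~\ref{long}, the bigon $c=\sigma*\bar\tau$ cannot be contracted through loops of length at most $2\rho$.

Suppose $\alpha$ and $\beta$ have the same ends, $\beta$ is a minimizing geodesic, and $L(\alpha)+L(\beta)<2\rho$. Then every point of $\alpha$ is at distance less than $\rho$ from $\alpha(0)$. The minimizing geodesic from $\alpha(0)$ to $\alpha(s)$ is thus unique, and hence continuous in $s$. Substituting it for $\alpha|_{[0,s]}$ deforms $\alpha$ into $\beta$ through paths of length at most $L(\alpha)$.

Taking $\beta$ constant, we see that a loop shorter than $2\rho$ contracts through loops shorter than $2\rho$. So $L(c)=2\rho$. Suppose two points of $c$ were closer in $X$ than the length of the shorter arc $\alpha$ between them. Then the same deformation applied to $\alpha$ would shorten $c$, and we could go on to contract it. Hence $c$ is isometrically embedded.
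\epf

\begin{remark}
The minimal radius ${\rm MinRad}(X)$ of \cite{SS} is the infimum of the lengths at which geodesics stop minimizing. It is at least $\Inj(X)$, and at most half the length of any isometrically embedded circle. So if ${\rm MinRad}(X)<\Conj(X)$, there is a closed geodesic of length $2\,{\rm MinRad}(X)$. In \cite[Theorem 8.3]{SS} this conclusion is obtained assuming ${\rm MinRad}(X)>0$ and excluding ultimate conjugate points.
\end{remark}

\section{A Space with Only Short Geodesics}\label{sectshort}

In a complete space which is not locally compact, a family of geodesics may fail to converge although its endpoints and lengths do. This kind of escape is known from the failure of the Hopf--Rinow theorem in infinite dimensions \cite{At}. Here we make it happen to all geodesics at exactly the same length.

\begin{prop}\label{gadget}
There is a complete length space $Y$, containing two points at distance at least $\pi$, with the following properties.
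\begin{itemize}
\item[(i)] Every geodesic is minimizing and has length less than $\pi$.
\item[(ii)] Two points at distance less than $\pi$ are joined by exactly one geodesic, which depends continuously on them.
\end{itemize}
\end{prop}

The construction uses a flat surface. Let $N$ be the universal cover of $\{z\in\mathbb C:|z|\ge1\}$ with its length metric, which is ${\rm CAT}(0)$. We give it coordinates $(t,u)\in\R\times(0,\pi/2]$, where $z=e^{it}/\sin u$. For $\tau\ge0$ let $D(\tau;u,v)$ be the distance from $(0,u)$ to $(\tau,v)$. If $\tau\le\pi-u-v$, the geodesic between these points is a straight chord. Otherwise it consists of a tangent to the unit circle, an arc of the circle, and another tangent.

\begin{lemma}\label{model}
The function $D$ is continuous, symmetric in $u,v$, and strictly increasing in $\tau$. Along the geodesic $(t(s),u(s))$ from $(0,u)$ to $(\tau,v)$:
\begin{itemize}
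\item[(a)] $t(s)$ is constant or strictly increasing, and $u(s)\ge\min\{u,v\}$;
\item[(b)] the distance $\max\{|\Delta t|,|\Delta u|\}$ is additive;
\item[(c)] if $\tau\le b<\pi$, then $\sin u(s)\le\max\{\sin u,\sin v\}/\cos(b/2)$;
\item[(d)] if $\tau\ge\pi-u-v$, then $u(s)=\pi/2$ for some $s$.
\end{itemize}
\end{lemma}

\Pf
The first sentence, (a) and (d) are read off from the description of the geodesics. The level sets of $t+u$ and of $t-u$ are half-lines tangent to the circle, and so are convex in $N$. Hence $t+u$ and $t-u$ are monotone along geodesics. This gives (b), since
\[
2\max\{|\Delta t|,|\Delta u|\}=|\Delta(t+u)|+|\Delta(t-u)|.
\]
For (c), the chord between the two points stays at distance at least $\cos(b/2)/\max\{\sin u,\sin v\}$ from the origin. If this number exceeds $1$, the chord is the geodesic. If it does not, the inequality is trivial.
\epf

Let $Y_0=[0,\pi]$ with its usual metric $d_0$. For $n\ge1$ put $Y_n=Y_{n-1}\times[2^{-n},\pi/2]$, and for two points $(z,u),(z',v)$ of $Y_n$ put
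\begin{equation}\label{tower}
P_n=D(d_{n-1}(z,z');u,v),\qquad d_n=\max\{d_{n-1}(z,z'),|u-v|\}+w_nP_n.
\end{equation}
Here $w_n>0$ is chosen so that $w_nP_n\le2^{-n}$ everywhere. We say that a point is {\em between} two others if it gives equality in the triangle inequality.

\begin{lemma}\label{finite}
Each $d_n$ is a metric inducing the product topology, and $P_n$ is a metric. Any two points of $Y_n$ are joined by exactly one geodesic, which is minimizing. For $n\ge1$, the geodesic from $(z,u)$ to $(z',v)$ is a reparametrization of
\begin{equation}\label{arc}
s\mapsto(\zeta(t(s)),u(s)),
\end{equation}
where $\zeta$ is the geodesic from $z$ to $z'$ parametrized by arclength, and $(t(s),u(s))$ is the geodesic of $N$ from $(0,u)$ to $(d_{n-1}(z,z'),v)$.
\end{lemma}

\Pf
We use induction on $n$. Given a third point $(z'',u'')$, put $a=d_{n-1}(z,z'')$ and $b=d_{n-1}(z'',z')$. Then
\[
D(d_{n-1}(z,z');u,v)\le D(a+b;u,v)\le D(a;u,u'')+D(b;u'',v).
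\]
So $P_n$ and $d_n$ are metrics. They are continuous on a compact space, and therefore induce its topology.

If $(z'',u'')$ is between the two points for $d_n$, it is so for $P_n$, and both inequalities above are equalities. Then $z''=\zeta(a)$ and $(a,u'')$ lies on the geodesic of $N$. That is, the point lies on the arc (\ref{arc}). Conversely, both terms of $d_n$ are additive along this arc by Lemma~\ref{model}(a),(b). So it is the unique minimizing geodesic. Its projection to $Y_{n-1}$ is constant or injective.

For an arbitrary nonconstant geodesic, the same alternative must hold on overlapping minimizing pieces. Its projection is thus constant or a reparametrized geodesic $\zeta$, which is minimizing by induction. On $\zeta\times[2^{-n},\pi/2]$ the metric $P_n$ is that of $N$. So our geodesic corresponds to a reparametrized geodesic of $N$, and has the form (\ref{arc}).
\epf

\noindent{\bf Proof of Proposition~\ref{gadget}:}
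Let $Y$ be the set of sequences $u=(u_0,u_1,\dots)$ with $u_0\in[0,\pi]$, $u_n\in[2^{-n},\pi/2]$ for $n\ge1$, and $u_n\to0$. It is a closed convex subset of the Banach space $c_0$. We regard $d_n$ and $P_n$ as pseudometrics on $Y$, and put $d=\lim d_n$, an increasing limit. By (\ref{tower}),
\[
\|u-v\|_\infty\le d(u,v)\le\max\Big\{d_n(u,v),\ \sup_{m>n}|u_m-v_m|\Big\}+2^{-n}.
\]
So $d$ is a metric uniformly equivalent to that of $c_0$, and it is complete. Points with $u_0=0$ and $v_0=\pi$ are at distance at least $\pi$.

If $u\ne v$, then $d_{m-1}(u,v)>|u_m-v_m|$ for large $m$. Hence for any $u,v$ and all sufficiently large $n$,
\begin{equation}\label{tail}
d(u,v)=d_n(u,v)+\sum_{m>n}w_mP_m(u,v).
\end{equation}
So a point between two others for $d$ is between them for $d_n$ when $n$ is large, and then for every $n$ by Lemma~\ref{finite}. Consequently a minimizing geodesic of $Y$ projects monotonically onto a geodesic of each $Y_n$. A compact subset of $Y$ is determined by its projections, so a minimizing geodesic is determined by its ends.

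{\em Every geodesic is minimizing.} On a minimizing geodesic, the projection to $Y_n$ is constant or injective. Indeed, suppose two distinct points on it have the same projection. They have distinct projections to some $Y_m$ with $m>n$, and by Lemma~\ref{finite} the map $Y_m\to Y_n$ is constant on any geodesic on which it is not injective. As before, it follows that an arbitrary geodesic $\gamma$ of $Y$ projects to a constant or a reparametrized geodesic in each $Y_n$. So every $d_n$ is additive along $\gamma$, and hence so is $d$.

{\em No geodesic joins $u$ to $v$ if $d(u,v)\ge\pi$.} By (\ref{tail}), for large $n$,
\[
d_{n-1}(u,v)\ge\pi-2^{1-n}\ge\pi-u_n-v_n.
\]
By Lemma~\ref{model}(d), the $n$th coordinate would reach $\pi/2$ along such a geodesic for every large $n$. This is impossible on a compact subset of $c_0$.

{\em A geodesic exists if $d(u,v)\le b<\pi$.} Let $\gamma_n$ be the geodesic of $Y_n$ between the projections of $u$ and $v$. Its coordinates are $\pi$-Lipschitz, so a subsequence converges uniformly in each coordinate, to a limit $\gamma$. By Lemma~\ref{model}(c), for $m\ge1$ the $m$th coordinate $u_m(s)$ of $\gamma$ satisfies
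\begin{equation}\label{decay}
\sin u_m(s)\le\max\{\sin u_m,\sin v_m\}/\cos(b/2).
\end{equation}
So $\gamma$ takes values in $Y$. Since $d_m\le d_n$ for $m\le n$, we have $d_m(\gamma(s),\gamma(s'))\le|s-s'|\,d(u,v)$ for every $m$. Hence $\gamma$ is a minimizing geodesic.

{\em Continuity.} Let a sequence of pairs converge to a pair at distance less than $\pi$. By (\ref{decay}) the corresponding geodesics eventually lie in one compact subset of $Y$. They converge to the geodesic of the limit pair, by Arzel\`a--Ascoli and uniqueness.

Finally, replace $d$ by the induced length metric. This is finite, since a straight segment in $Y$ can be divided into steps of size less than $\pi$. It is at least $d$, and equals $d$ on pairs with $d<\pi$. So all the properties above are preserved.
\epf

\section{The Necessity of Local Compactness}\label{sectfail}

In this section we use the space $Y$ to prove the following theorem.

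\begin{theo}\label{counter}
There is a complete geodesic space $X$ with $\Inj(X)>0$ and $\Ult(X)=\infty$ which contains a closed geodesic admitting a Lipschitz null homotopy. In particular the curves of this homotopy have bounded length.
\end{theo}

We will cut a sphere into octants, remove one of them, and separate the pieces by walls made from $Y$. The boundary of the missing octant is the closed geodesic. Homotopies can pass through the walls, but geodesics cannot, and so they never see enough curvature to become conjugate.

\begin{defn}
A length space is {\em tame} if it is complete, has no ultimate conjugate geodesics, and there is $r>0$ such that every geodesic shorter than $r$ is minimizing and any two points at distance less than $r$ are joined by exactly one minimizing geodesic. We also allow finite disjoint unions of such spaces.
\end{defn}

The space $Y$ is tame. The Euclidean product of two tame spaces is tame, since its geodesics are the pairs of geodesics.

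\begin{lemma}\label{attach}
Let $Z'$ be obtained from a tame space $Z$ by attaching, at their endpoints, any family of segments and rays whose lengths have a positive lower bound. Then $Z'$ is tame.
\end{lemma}

\Pf
Call the attached pieces edges. A path can leave the interior of an edge only through an end. Hence $Z\to Z'$ preserves small distances and $Z'$ is complete. Also, the nonconstant geodesics of $Z'$ are exactly the constant speed paths made of finitely many monotone runs along edges and nonconstant geodesics of $Z$, in which no two pieces in $Z$ are adjacent and no run is immediately retraced.

A point $x$ near $Z$ has a foot $f(x)\in Z$, namely the near end of its edge, or $x$ itself if $x\in Z$. A sufficiently short geodesic from $x$ to $x'$ stays in one edge or goes from $x$ to $f(x)$ to $f(x')$ to $x'$. This provides the number $r$.

Let $\gamma$ be a geodesic from $p$ to $q$. We must show that points $p',q'$ near $p,q$ are joined by exactly one geodesic near $\gamma$, and that it tends to $\gamma$ as $(p',q')\to(p,q)$. This is clear if $\gamma$ lies in the interior of an edge. If $\gamma$ lies in $Z$, a nearby geodesic traverses no whole edge. It therefore consists of the geodesic of $Z$ near $\gamma$ from $f(p')$ to $f(q')$ and the two short runs. The exception is when $\gamma$ is constant and $p',q'$ lie at the same end of one edge, in which case it stays in that edge.

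In the remaining case $\gamma$ passes through a point $m$ interior to an edge. Nearby geodesics pass through $m$ at nearly the same time and in the same direction. So we can treat the parts before and after $m$ separately; consider the latter. A nearby geodesic follows the same edges as $\gamma$, up to and including the last run of $\gamma$. Its pieces in $Z$ between these runs have the same ends as those of $\gamma$, and so coincide with them, $Z$ being tame.

If $q$ is interior to an edge, only the length of the last run changes. Otherwise the last run arrives at a point $z\in Z$ and is followed by a geodesic $\beta$ of $Z$, possibly constant. The nearby geodesic follows the unique geodesic of $Z$ near $\beta$ from $z$ to $f(q')$, and then runs to $q'$. The exception is when $\beta$ is constant and $q'$ lies on the final portion of the last run, in which case it stops at $q'$. In every case the required geodesic exists, is unique, and tends to $\gamma$.
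\epf

We next describe two surfaces. For $x\in\R^3$ let $x^+$ have coordinates $\max\{x_i,0\}$. Put
\[
S=\{x\in\R^3:|x^+|=1\},\qquad S'=S\setminus\{x_1,x_2,x_3>0\},
\]
with their length metrics. The surface $S$ is made of a spherical octant, three flat half-strips and three flat quadrants, with total angle $2\pi$ at each vertex. By Reshetnyak's gluing theorem \cite[II.11.1]{BH} it is locally ${\rm CAT}(1)$. The surface $S'$ is flat, and its boundary consists of three straight sides meeting at interior angles $3\pi/2$. So $S'$ is locally ${\rm CAT}(0)$ and its boundary is a closed geodesic. In both surfaces the region $\{x_i<0\}$ is the product of a half-line and a curve. Thus along any geodesic, $x_i$ is affine on each interval where it is negative.

We use the following theorem of Alexander and Bishop \cite{AB}; see also \cite[Theorems 10.1 and 11.1]{SS}. {\em In a locally ${\rm CAT}(1)$ geodesic space no geodesic shorter than $\pi$ is ultimate conjugate, and in a locally ${\rm CAT}(0)$ geodesic space no geodesic is.}

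\begin{lemma}\label{delta}
There is $\delta>0$ such that no geodesic of $S$ or $S'$ contained in $\{x_1,x_2,x_3\ge-2\delta\}$ is ultimate conjugate.
\end{lemma}

\Pf
It suffices to make all such geodesics of $S$ shorter than $\pi$. If no $\delta$ did this, a limit as $\delta\to0$ would be a geodesic of length $\pi$ contained in the closed octant. It would be an arc of a great circle, and the octant contains no such arc.
\epf

Rescale $Y$ by the factor $\delta/\pi$, so that two points are joined by a geodesic exactly when their distance is less than $\delta$. Choose $a_+,a_-\in Y$ with $d(a_+,a_-)\ge\delta$. Form the tame space $\hat Y$ by attaching closed rays $T_\pm$ at $a_\pm$. No geodesic of $Y$ joins $a_+$ to $a_-$, and none is a nonconstant loop. Hence {\em no geodesic of $\hat Y$ enters $Y$ from outside and then leaves it}.

Define $\phi_\pm:Y\cup T_\pm\to\R$ by
\[
\phi_\pm(y)=-\delta+d(y,a_\pm)\ \text{ on }T_\pm,\qquad \phi_\pm(y)=-\delta-d(y,a_\pm)\ \text{ on }Y,
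\]
and define $h:\hat Y\to\R$ by $h=\pm\max\{\phi_\pm,0\}$ on $Y\cup T_\pm$. Then $h$ vanishes on the open $\delta$-neighborhood $V$ of $Y$. Let $\Sigma$ be the unit sphere in $\R^3$ with the open positive octant removed, and put
\[
X_0=\{(y_1,y_2,y_3)\in\hat Y^3:(h(y_1),h(y_2),h(y_3))\in\Sigma\}.
\]
We give $X_0$ the length metric induced by the Euclidean product metric.

\begin{prop}\label{tame}
The space $X_0$ is tame.
\end{prop}

\Pf
It is closed in $\hat Y^3$, so its length metric is complete. We describe it locally.

The open set $W_i=\{y\in X_0:y_i\in V\}$ is the product $V\times C$, where
\[
C=\{(y,y')\in\hat Y^2:h(y)^2+h(y')^2=1\}.
\]
The space $C$ consists of four copies of $Y$, joined in a cycle by segments of length $\pi/2+2\delta$. By Lemma~\ref{attach}, $W_i$ is therefore identified, locally isometrically, with an open subset of the tame space $\hat Y\times C$.

For a triple of signs $\varepsilon$, let $S_\varepsilon=S'$ if $\varepsilon=(+,+,+)$, and $S_\varepsilon=S$ otherwise. The formula
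\[
\Phi_\varepsilon(y)=(\phi_{\varepsilon_1}(y_1),\phi_{\varepsilon_2}(y_2),\phi_{\varepsilon_3}(y_3))
\]
maps the part of $X_0$ where it is defined into $S_\varepsilon$. These maps identify the open set where no $y_i$ lies in $Y$, locally isometrically, with the disjoint union of the eight relatively compact regions $S_\varepsilon\cap\{x_1,x_2,x_3>-\delta\}$. Every open ball of radius $\delta/2$ lies in this open set or in some $W_i$. This provides the number $r$.

It remains to show that a geodesic $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is not ultimate conjugate. If some $\gamma_i$ is contained in $Y$, then $\gamma$ lies in $W_i$ and we are done. So assume there are times $s_i$ and signs $\varepsilon_i$ with $\gamma_i(s_i)\in T_{\varepsilon_i}\setminus Y$, for $i=1,2,3$. Write $\Phi=\Phi_\varepsilon$.

For $y$ in the open $\delta$-neighborhood of $T_{\varepsilon_i}$, let $I_i(y)$ be the union of $T_{\varepsilon_i}$ and the geodesic from $a_{\varepsilon_i}$ to $y$. This geodesic depends continuously on $y$. The function $\phi_{\varepsilon_i}$ maps $I_i(y)$ isometrically onto a half-line contained in $(-2\delta,\infty)$.

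Let $\sigma$ be a geodesic near $\gamma$. While $\sigma_i$ is in $V$ it is a geodesic of $\hat Y$, by the product structure of $W_i$. So it cannot enter $Y$ from outside and then leave. Thus $\sigma_i$ lies in $Y$ only on an initial and a terminal interval, possibly empty, on which it follows a geodesic to or from $a_{\varepsilon_i}$. In other words, for each $i$,
\begin{equation}\label{shape}
\sigma_i(s_i)\in T_{\varepsilon_i}\setminus Y,\qquad \sigma_i([0,s_i])\subset I_i(\sigma_i(0)),\qquad \sigma_i([s_i,1])\subset I_i(\sigma_i(1)).
\end{equation}

Any path $\sigma$ in $X_0$ satisfying (\ref{shape}) is determined by its ends and by $\Phi\circ\sigma$. We claim that it is a geodesic if and only if $\Phi\circ\sigma$ is, and that the two have the same length. Near a point with no coordinate in $Y$, the map $\Phi$ is a local isometry. Near a point with exactly one coordinate $y_i$ in $Y$, the space $X_0$ is the product of an open subset of $V$ and an interval, and $\Phi=\phi_{\varepsilon_i}\times{\rm id}$. Near a point with two coordinates $y_i,y_k$ in $Y$, it is an open subset of $V\times V$, and $\Phi=\phi_{\varepsilon_i}\times\phi_{\varepsilon_k}$. Three coordinates cannot lie in $Y$. In each case (\ref{shape}) shows that $\Phi$ preserves distances along a short piece of $\sigma$. This proves the claim.

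In particular $\xi=\Phi\circ\gamma$ is a geodesic of $S_\varepsilon$, and it is not ultimate conjugate by Lemma~\ref{delta}. Two geodesics near $\gamma$ with common ends therefore have the same image under $\Phi$, and so are equal. Hence $\gamma$ is not symmetric conjugate.

Finally let $p^j\to\gamma(0)$ and $q^j\to\gamma(1)$. For large $j$ there are geodesics $\xi^j\to\xi$ from $\Phi(p^j)$ to $\Phi(q^j)$, and $\xi^j_i(s_i)>-\delta$. Since $\xi^j_i$ is affine wherever it is negative,
\[
\xi^j_i\ge\min\{\xi^j_i(0),-\delta\}\ \text{ on }[0,s_i],\qquad \xi^j_i\ge\min\{\xi^j_i(1),-\delta\}\ \text{ on }[s_i,1].
\]
So $\xi^j_i$ lifts through $\phi_{\varepsilon_i}$ to $I_i(p^j_i)$ on $[0,s_i]$, and to $I_i(q^j_i)$ on $[s_i,1]$. This gives a path in $X_0$ from $p^j$ to $q^j$ satisfying (\ref{shape}), which is a geodesic by the claim. These geodesics converge to $\gamma$, by the continuous dependence of $I_i(y)$ on $y$. So $\gamma$ is reachable.
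\epf

\noindent{\bf Proof of Theorem~\ref{counter}:}
The boundary of $S'$ lies in the region $\{x_1,x_2,x_3>-\delta\}$. It therefore gives a closed geodesic $c$ of $X_0$, of length $3\pi/2$.

Choose a Lipschitz map $\lambda:\R\to\hat Y$ with $h(\lambda(x))={\rm sign}(x)\max\{|x|-1,0\}$. It follows the two rays for $|x|\ge1$, and in between it follows a rectifiable path in $\{h=0\}$. Let $Q$ be the boundary of the unit neighborhood of the cube $[-1,1]^3$, with the open spherical triangle $\{x_1,x_2,x_3>1\}$ removed. Then $Q$ is bi-Lipschitz to a closed disk. The map $\lambda\times\lambda\times\lambda$ sends $Q$ into $X_0$ and $\partial Q$ onto $c$, and it is Lipschitz for the length metrics. So $c$ has a Lipschitz null homotopy.

It remains to make the space geodesic. Let $r$ be as in the definition of tameness for $X_0$. Add a new point $o$, and join it to every point of $X_0$ by a separate segment of length $r/2$. The resulting space $X$ is tame by Lemma~\ref{attach}. So it is complete, $\Inj(X)>0$, and $\Ult(X)=\infty$. The inclusion of $X_0$ preserves small distances, so $c$ is still a closed geodesic with a Lipschitz null homotopy.

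Each new segment is minimizing. Take two points on different segments, at distances $a$ and $b$ from their feet $x,x'\in X_0$. A path between them either passes through $o$ or avoids it, so their distance is
\[
\min\{\,r-a-b,\ \ a+d_{X_0}(x,x')+b\,\}.
\]
The first number is the length of a path through $o$. If the second is smaller, then $d_{X_0}(x,x')<r$, so it too is the length of a path. Hence $X$ is a geodesic space.
\epf

\begin{problem}
The length space $X_0$ is separable, but the last step destroys separability and creates many noncontractible loops. Can the space in Theorem~\ref{counter} be chosen separable and simply connected?
\end{problem}

\end{document}
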